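\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title[Splitting of jump-diffusion filtrations]{On the splitting of jump-diffusion filtrations at last passage times and its applications to controller-stopper problems}
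\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the information that arrives immediately after a default time, when the reference filtration is driven by Brownian motions and a Poisson random measure. At a last passage time this information consists of at most one event. This extends the theorem of Barlow, \'Emery, Knight, Song and Yor, formerly Barlow's conjecture, from Brownian motion to all L\'evy processes. The bound is attained in the filtration of every L\'evy process other than a compound Poisson process with drift, even if there is no Brownian component. We deduce the optional decomposition on which the reduction of controller-stopper problems rests. It holds in the right-continuous enlarged filtration, for several marked defaults that mix conditional densities with last passage times, once each default receives one more mark with at most three values. We also extend Tsirelson's theorem on triple points of harmonic measure to all L\'evy processes.
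\end{abstract}

\maketitle

\section{Introduction}

Control and stopping problems with default are commonly solved by splitting them at the default times. This is done in \cite{Pham} and \cite{JKP} for optimal investment, in \cite{KL} for backward stochastic differential equations, and by Bayraktar and Zhou \cite{BZ} for controller-stopper problems and American options. (For the games without default see, e.g., \cite{NZ} and \cite{Per}.) The method rests on one formula. If $\G$ is the progressive enlargement of a reference filtration $\F$ by a default time $\zeta$, then every $\G$-optional process should have the form
\begin{equation}\label{osf}
Z_t=Z^0_t1_{\{t<\zeta\}}+Z^1_t(\zeta)1_{\{\zeta\leq t\}},
\end{equation}
where $Z^0$ is $\F$-optional and $Z^1$ is an indexed $\F$-optional process.

As both \cite{BZ} and \cite{Song} stress, this formula is false in general, because an intersection of $\sigma$-algebras cannot be exchanged with a supremum \cite{Wei}. It is proved in \cite{Song} under conditions such as the density hypothesis. The standard counterexample, due to Barlow \cite{Bar}, is a last passage time $L$. The sign of a Brownian motion after its last zero belongs to the $\sigma$-algebra $\cF_{L+}$ of events known immediately after $L$, and not to the $\sigma$-algebra $\cF_L$ of events known at $L$. Formula \eqref{osf} would force these two to be equal.

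We determine how large this discrepancy can be in models with jumps, and we use the answer to correct the formula.

(a) In the filtration of any L\'evy process, and in any filtration immersed in it, $\cF_{L+}$ is generated by $\cF_L$ and at most one event, for every last passage time $L$ (Theorem~\ref{main}). Nothing is assumed about the dimension or the L\'evy measure.

(b) This event is needed for some $L$ if and only if the L\'evy process is not compound Poisson with drift (Theorem~\ref{sharp}). Thus Barlow's phenomenon has no need of Brownian motion: it occurs, for instance, in the filtration of a gamma process. In the language of \cite{BPY}, the splitting multiplicity of a L\'evy filtration is one in the compound Poisson case and two in every other case.

(c) With one additional mark in $\{-1,0,1\}$ for each default, the optional decomposition holds in the right-continuous enlargement for a class of marked default times that contains the density models of \cite{BZ}, last passage times, and their mixtures (Theorem~\ref{decomp}). Three values can be necessary.

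For Brownian filtrations, (a) was conjectured by Barlow (see \cite{BPY}). It was proved by Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY}, following Tsirelson's work \cite{Tsi} on Walsh's Brownian motion. For processes with jumps we know only of results on particular times, such as Millar's zero-one laws at the minimum \cite{Mil}, and on piecewise constant filtrations, in which last passage times are covered by stopping times \cite{ACJ}. The latter result contains the compound Poisson case of (b).

The proof in \cite{BEKSY} uses Tsirelson's notion of cosiness. One places two nearly identical copies of the noise in a common filtration, in such a way that no random variable with a continuous law takes the same value in both. This is impossible as soon as there is a Poisson jump. Indeed, if $T$ and $T'$ are the first jump times of two Poisson processes of rate one in a common filtration, then $\PP(0<|T-T'|<\epsilon)\leq2\epsilon$. We keep the idea of coupling, the use of hypercontractivity and the final counting argument from \cite{Tsi} and \cite{BEKSY}. The new point is to let the two copies of $L$ coincide, and to show that they can do so only at stopping times. For (b) we construct a birth and death martingale with an instantaneous state and prove that it is a function of its Poisson clocks. That argument follows the scheme of \cite{YW}, and its key estimate is in the spirit of the local time method of \cite{LG}.

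Sections~\ref{sec:main}, \ref{sec:sharp} and \ref{sec:decomp} contain (a), (b) and (c). In Section~\ref{sec:app} we show that a controller-stopper game with continuous payoffs can lose its value if the stopper is confined to strategies of the form \eqref{osf}. We also show that three harmonic measures of a L\'evy process have no common part on the boundary. For Brownian motion this is Tsirelson's solution \cite{Tsi} of a problem of Bishop \cite{Bis}. We do not treat arbitrary default times; Remark~\ref{general} shows that no decomposition of this type holds for all of them.

We close the introduction by fixing the setting and the notation.

\subsection{Probabilistic setup}
We work on a complete probability space. All sub-$\sigma$-algebras contain the null sets, and all filtrations satisfy the usual conditions. In particular, the filtration generated by a process is always taken with its usual augmentation. A filtration $\F$ is \emph{immersed} in a larger filtration $\HH$ if every bounded $\F$-martingale is an $\HH$-martingale.

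Consider three independent objects: a random element $\xi$ of a Polish space, a family $W$ of at most countably many independent Brownian motions (possibly none), and a Poisson random measure $N$ on $(0,\infty)\times U$ with intensity $dt\,\nu(du)$. Here $\nu$ is a $\sigma$-finite measure on a standard Borel space $U$.

\begin{definition}
The filtration generated by $(\xi,W,N)$, with $\xi$ known at time zero, is a \emph{L\'evy filtration}. A filtration that is immersed in a L\'evy filtration is a \emph{jump-diffusion filtration}.
\end{definition}

By the L\'evy--It\^o decomposition, the filtration of a L\'evy process in $\R^d$ is a L\'evy filtration. An adapted process that is Markov with respect to a L\'evy filtration generates a jump-diffusion filtration. The solution of a stochastic differential equation with jumps and Lipschitz coefficients is an example. The conclusions of Theorems~\ref{main} and \ref{decomp} involve only null sets, so they also hold after an equivalent change of measure.

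\begin{definition}
A \emph{last passage time} is a random time $L=\sup\{t:(t,\omega)\in M\}$, where $M$ is an optional set whose sections are closed and contain $0$.
\end{definition}

Every honest time agrees with a last passage time wherever it is finite; see \cite[Chapter V]{Jeu}.

\subsection{Notation}
The facts recalled in this list can be found in, or follow at once from, \cite[Chapters IV and VI]{DM}.
\begin{itemize}
\item $\cO_\F$ and $\cR_\F$ are the optional and the progressive $\sigma$-algebras on $\R_+\times\Omega$, and $\cB$ denotes a Borel $\sigma$-algebra. The intervals $[S,\infty)$, where $S$ is a stopping time, form a $\pi$-system that generates $\cO_\F$.
\item For a random time $\tau$ and a set $H\subset\R_+\times\Omega$, the event $\{\tau\in H\}$ means that $\tau(\omega)<\infty$ and $(\tau(\omega),\omega)\in H$. Likewise, $X_\tau=0$ on $\{\tau=\infty\}$. The symbol $X_\infty$ is reserved for the limit of a martingale.
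\item $\cF_\tau$ (resp.\ $\cF_{\tau+}$) is generated by the variables $X_\tau$ with $X$ optional (resp.\ progressive).
\item $[S]$ is the graph of a stopping time $S$. If $H$ is progressive, then $H\cap[S]$ is optional. A bounded progressive process agrees a.s.\ at $S$ with its optional projection.
\item A process is progressive if its restriction to $[0,t)\times\Omega$ is $\cB\otimes\cF_t$-measurable for every $t$. An example is $\limsup_m f(X_{t+1/m})$, for $X$ adapted and c\`adl\`ag and $f$ Borel.
\item If $\F$ is immersed in $\HH$, a bounded $\cB\otimes\cF_\infty$-measurable process has the same optional projection in both filtrations. This is clear for products $g(t)V(\omega)$ and extends by a monotone class argument.
\item For a last passage time $L=\sup M$ and $q\geq0$, we put $L^q=\sup(M\cap[0,q])$. This is an $\cF_q$-measurable last passage time, and it equals $L$ on $\{L\leq q\}$.
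\end{itemize}

\section{Decomposition of progressive processes at last passage times}\label{sec:main}

This section is devoted to Theorem~\ref{main} and to Proposition~\ref{triple}, from which the theorem follows.

\begin{theorem}\label{main}
Let $\F$ be a jump-diffusion filtration and let $L_1,L_2,\dotsc$ be last passage times. There is a progressive process $\beta$ with values in $\{-1,1\}$ such that, for every progressive process $X$, there are optional processes $X^{(1)}$ and $X^{(-1)}$ with
\[
X_{L_j}=X^{(1)}_{L_j}1_{\{\beta_{L_j}=1\}}+X^{(-1)}_{L_j}1_{\{\beta_{L_j}=-1\}}\quad\text{a.s.},\qquad j=1,2,\dotsc
\]
In particular, for every last passage time $L$ there is an event $B$ with $\cF_{L+}=\cF_L\vee\sigma(B)$.
\end{theorem}

The proposition says that, of three possible behaviors immediately after a last passage time, one can always be excluded beforehand.

\begin{proposition}\label{triple}
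In the setting of Theorem~\ref{main}, let $H_1,H_2,H_3$ be disjoint progressive sets. Then $\R_+\times\Omega$ has a partition into optional sets $O_1,O_2,O_3$ such that $\PP(L_j\in O_i\cap H_i)=0$ for all $i$ and $j$.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{imm}
Let $\F$ be immersed in $\HH$. Let $\tau$ be an $\cF_\infty$-measurable random time, and let $V$ be bounded, $\cF_\infty$-measurable and zero on $\{\tau=\infty\}$. If $\E[VX_\tau]=0$ for all bounded $\F$-optional $X$, then the same is true for all bounded $\HH$-optional $X$.
\end{lemma}
\begin{proof}
In either filtration, the property holds if and only if $\E[V1_{\{S\leq\tau\}}]=0$ for all stopping times $S$. This means that the process $V1_{\{t\leq\tau\}}$ has optional projection zero. The two optional projections coincide.
\end{proof}

We say that a random variable $R$ is \emph{covered} by a $\sigma$-algebra $\cH$ on an event $B$ if there are $\cH$-measurable variables $R_1,R_2,\dotsc$ with $R\in\{R_1,R_2,\dotsc\}$ a.s.\ on $B$. Note that the atoms of an $\cH$-measurable random law on $[0,\infty]$ are among its quantiles of rational order, and that these are $\cH$-measurable.

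\begin{lemma}\label{ties}
\textup{(i)} Let $\cH_1$ and $\cH_2$ be conditionally independent given $\cH_0$. If a $[0,\infty]$-valued variable is covered on $B$ by $\cH_1$ and by $\cH_2$, then it is covered on $B$ by $\cH_0$.

\textup{(ii)} Let $W'=\rho W+\sqrt{1-\rho^2}\,W^\circ$, where $W^\circ$ is an independent copy of $W$ and $0\leq\rho<1$. Let $f,g$ be measurable and $[0,\infty]$-valued. Then, a.s.\ on $\{f(W)=g(W')\}$, the common value is an atom of the law of $f(W)$.
\end{lemma}
\begin{proof}
(i) Let $Y_i$ be $\cH_i$-measurable, and let $\pi$ be the conditional law of $Y_2$ given $\cH_0$. This is also its conditional law given $\cH_0\vee\cH_1$, so $\PP(Y_1=Y_2,\ \pi(\{Y_1\})=0)=0$. Apply this to each pair of covering variables.

(ii) With $p=1+\rho<2$, Nelson's hypercontractive inequality \cite{Nel} states that $\E[u(W)v(W')]\leq\|u(W)\|_p\|v(W')\|_p$ for $u,v\geq0$. Divide the set of non-atoms of the law of $f(W)$ into Borel sets $I_1,\dotsc,I_k$ with $\PP(f(W)\in I_i)\leq1/k$. The probability that the common value is a non-atom is at most
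\[
\sum_{i=1}^k k^{-1/p}\,\PP(g(W')\in I_i)^{1/p}\leq k^{1-2/p},
\]
which tends to zero.
\end{proof}

\begin{lemma}\label{thin}
Let $\F$ be a L\'evy filtration and let $\nu(U')<\infty$. Let $\cH$ be generated by $\xi$ and by the points of $N$ in $(0,\infty)\times U'$. If a last passage time $L$ is covered by $\cH$ on $B\subset\{L<\infty\}$, then there are stopping times $S_1,S_2,\dotsc$ with $L\in\{S_1,S_2,\dotsc\}$ a.s.\ on $B$.
\end{lemma}
\begin{proof}
Let $T_1,T_2,\dotsc$ be the successive times of these points, and let $T_0=0$. For rational $q>0$, let $\cH_q$ be generated by $\xi$ and by those of the points that occur up to time $q$. The later points are independent of $\cF_q$, so $\cH$ and $\cF_q$ are conditionally independent given $\cH_q$. On $\{L<q\}$ the time $L$ equals the $\cF_q$-measurable variable $L^q$. By Lemma~\ref{ties}(i), it is covered on $B\cap\{L<q\}$ by $\cH_q$-measurable variables $R_{q,1},R_{q,2},\dotsc$

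On $\{T_i\leq q<T_{i+1}\}$, the variable $R_{q,j}$ agrees with a function $R_{q,j,i}$ of $\xi$ and the first $i$ points. This function is $\cF_{T_i}$-measurable, so $R_{q,j,i}\vee T_i$ is a stopping time. For almost every $\omega\in B$, choose $i$ with $T_i\leq L<T_{i+1}$ and then a rational $q\in(L,T_{i+1})$. We obtain $L=R_{q,j,i}\vee T_i$ for some $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{triple}]
We suppose that no such partition exists, and reach a contradiction in four steps.
\medskip

\noindent\textbf{Step 1: Reduction to one time.} Let $L_j=\sup M_j$. On $\cO_\F$ consider the measures $\mu_{ij}(O)=\PP(L_j\in O\cap H_i)$, and let $\varphi_{ij}$ be their densities with respect to $\mu=\sum_{i,j}2^{-j}\mu_{ij}$. If the three sets $\{\varphi_{ij}=0\text{ for all }j\}$ covered $\R_+\times\Omega$ up to a $\mu$-null set, they would yield the required partition. Hence there are indices $j_1,j_2,j_3$ and a nonzero measure $\kappa$ on $\cO_\F$ with $\kappa\leq\mu_{ij_i}$ for $i=1,2,3$.

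The measure $\kappa$ is carried by each $M_{j_i}$, and therefore by their intersection $M$. Let $L=\sup M$. Since $L_{j_i}=L$ on $\{L_{j_i}\in M\}$, we have $\kappa\leq\PP(L\in\cdot\cap H_i)$. Let $g^i$ be an optional $[0,1]$-valued density of the first measure with respect to the second, and put $V^i=(g^i1_{H_i})_L$. Then $V^i$ vanishes outside $\{L\in H_i\}$, and
\begin{equation}\label{equal}
\E[V^1X_L]=\E[V^2X_L]=\E[V^3X_L]\quad\text{for all bounded optional }X,
\end{equation}
all three being equal to $\int X\,d\kappa$. Let $a=\E[V^i]>0$.

By Lemma~\ref{imm}, \eqref{equal} remains true in any filtration in which $\F$ is immersed. We may therefore assume that $\F$ is the L\'evy filtration of $(\xi,W,N)$. If $S$ is a stopping time, take for $X$ the indicator of $H_i\cap[S]$. Then $V^kX_L=0$ for $k\neq i$, and \eqref{equal} gives
\begin{equation}\label{avoid}
V^i=0\qu\text{a.s.\ on }\{L=S\}.
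\end{equation}

\noindent\textbf{Step 2: The coupling.} Enlarge the space by an independent copy $(W^\circ,N^\circ)$ of $(W,N)$. Choose sets $U_m\uparrow U$ of finite measure, and fix $m$. With $\rho=1-1/m$, put $W'=\rho W+\sqrt{1-\rho^2}\,W^\circ$. Let $N'$ equal $N$ on $(0,\infty)\times U_m$ and $N^\circ$ elsewhere.

The triple $(\xi,W',N')$ has the law of $(\xi,W,N)$, and we mark with a prime the objects constructed from it. Let $\HH$ be generated by $(\xi,W,W^\circ,N,N^\circ)$. The increments of either copy after time $t$ are independent of $\cH_t$, so both $\F$ and $\F'$ are immersed in $\HH$. By Lemma~\ref{imm}, \eqref{equal} and its primed version hold for $\HH$-optional processes.

The variable $V^i$ is a limit in $L^1$ of bounded functions of $\xi$, of the restriction of $N$ to some $(0,\infty)\times U_k$, and of finitely many values of $W$, continuous in these values. The approximation error is the same for both copies. Hence $V'^i-V^i\to0$ in $L^1$ as $m\to\infty$, and
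\begin{equation}\label{three}
\lim_{m\to\infty}\sum_{i=1}^3\E[V^i\wedge V'^i]=3a.
\end{equation}

\noindent\textbf{Step 3: The event $\{L=L'<\infty\}$.} Apply Lemma~\ref{ties}(ii) conditionally on $(\xi,N,N')$, once for each copy. It shows that on this event $L$ is covered both by $\sigma(\xi,N)$ and by $\sigma(\xi,N')$. These $\sigma$-algebras are conditionally independent given $\xi$ and the common points, namely those in $(0,\infty)\times U_m$. By Lemma~\ref{ties}(i), $L$ is covered on this event by the $\sigma$-algebra of $\xi$ and the common points. Lemma~\ref{thin}, applied to the $\cF_\infty$-measurable event on which $L$ is finite and equal to one of the covering variables, now gives a sequence of $\F$-stopping times one of which equals $L$. By \eqref{avoid}, $V^i=0$ a.s.\ on $\{L=L'\}$.
\medskip

\noindent\textbf{Step 4: The event $\{L\neq L'\}$.} For rational $q\geq0$, let $D_q=\inf\{t\geq q:t\in M\}$, and define the optional sets
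\[
C_i=\bigcup_q\big\{(t,\omega):\ q\leq t<D_q,\ L^q\in H_i\big\},\qquad i=1,2,3.
\]
They are disjoint, because $L^q=\sup(M\cap[0,t])$ whenever $q\leq t<D_q$. On $\{L\in H_i\}$, every $t>L$ belongs to $C_i$. Using the primed version of \eqref{equal}, we get
\[
\sum_{i=1}^3\E\big[(V^i\wedge V'^i)1_{\{L<L'\}}\big]\leq\sum_{i=1}^3\E\big[V'^i1_{\{L'\in C_i\}}\big]=\sum_{i=1}^3\E\big[V'^11_{\{L'\in C_i\}}\big]\leq a.
\]
The same bound holds on $\{L'<L\}$. Together with Step 3, this gives $\sum_i\E[V^i\wedge V'^i]\leq2a$ for every $m$, which contradicts \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the finite measure $\mu=\sum_j2^{-j}\PP(L_j\in\cdot)$ on $\cR_\F$, which we may assume to be nonzero. The final $\sigma$-algebra of a L\'evy filtration is countably generated up to null sets, so $L^1(\mu)$ is separable. Hence a single progressive process $\Xi$, with values in $[0,1]$, generates $\cR_\F$ up to $\mu$-null sets. Let $\pi$ be a regular conditional law of $\Xi$ given $\cO_\F$ under $\mu$.

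Given disjoint intervals $I_1,I_2,I_3$ with rational endpoints, apply Proposition~\ref{triple} to $H_i=\{\Xi\in I_i\}$. We find that $\pi(I_i)=0$ $\mu$-a.e.\ on $O_i$. It follows that, $\mu$-a.e., the support of $\pi$ has at most two points. Its maximum $\Xi^{(1)}$ and its minimum $\Xi^{(-1)}$ are optional, and $\Xi$ equals one of them $\mu$-a.e. Set $\beta=1$ on $\{\Xi=\Xi^{(1)}\}$ and $\beta=-1$ elsewhere. Any progressive process is $\mu$-a.e.\ equal to $h(\Xi)$ for some Borel function $h$, and we take $X^{(\pm1)}=h(\Xi^{(\pm1)})$.
\end{proof}

\section{Existence of last passage times with two branches}\label{sec:sharp}

Here we identify the L\'evy filtrations in which the extra event of Theorem~\ref{main} actually occurs.

\begin{theorem}\label{sharp}
Let $\F$ be a L\'evy filtration.

\textup{(i)} If there is no Brownian motion and $\nu(U)<\infty$, then $\cF_{L+}=\cF_L$ for every last passage time $L$.

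\textup{(ii)} In every other case there is a bounded c\`adl\`ag martingale $X$, with $X_0=0$, which does not jump from or across zero, and which is absorbed in finite time at one of two values $z_1<0<z_0$. Its last zero $L$ is a finite last passage time, and
\begin{equation}\label{fair}
X_\infty\text{ is }\cF_{L+}\text{-measurable},\qquad\E[X_\infty|\cF_L]=0.
\end{equation}
In particular, $\cF_{L+}\neq\cF_L$.
\end{theorem}
\begin{proof}
For (i), take $U'=U$ in Lemma~\ref{thin}. Then $L$ is covered by stopping times, so a bounded progressive process agrees at $L$ with its optional projection.

For (ii), suppose first that $X$ has been found. Its zero set is closed, and after $L$ it has the sign of $X_\infty$. Thus $\operatorname{sgn}X_\infty$ is the value at $L$ of the progressive process $\limsup_m\operatorname{sgn}X_{t+1/m}$. If $S$ is a stopping time and $D=\inf\{t\geq S:X_t=0\}$, then
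\[
\E[X_\infty1_{\{S\leq L\}}]=\E[X_\infty1_{\{D<\infty\}}]=\E[X_D1_{\{D<\infty\}}]=0.
\]
This proves \eqref{fair}.

If there is a Brownian motion, we stop it on leaving $(-1,1)$, as in \cite{Bar}. It remains to construct $X$ from $N$ alone when $\nu(U)=\infty$.
\medskip

\noindent\textbf{Step 1: The states and the rates.} Put $d_0=1$ and $d_1=1/4$. For $n=2,3,\dotsc$ we choose sets $U_n^+,U_n^-\subset U$, all mutually disjoint, with finite positive measures $a_n$ and $b_n$. We set
\[
m_n=\frac1{2a_nd_{n-2}},\qquad d_n=\frac{a_n}{b_n}\,d_{n-2}.
\]
Since $\nu$ is infinite and $\sigma$-finite, we can take first $a_n$ and then $b_n$ so large that
\begin{equation}\label{rates}
m_n(a_k+b_k)\leq2^{-n}\quad(2\leq k<n),\qquad d_n\leq d_{n-1}/4.
\end{equation}
Let $r_n=d_n+d_{n+2}+\dotsb$ and $z_n=(-1)^nr_n$ for $n\geq0$. Then $r_{n+1}\leq r_n/4$ and $z_0-z_1<2$. The state space is the compact set $\Sigma=\{0,z_0,z_1,\dotsc\}$. For $n\geq2$, the neighbors of $z_n$ are $z_{n-2}$ and $z_{n+2}$, at distances $d_{n-2}$ and $d_n$. Write $J_k=\{0\}\cup\{z_j:j>k\}$.
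\medskip

\noindent\textbf{Step 2: A weak solution.} On an auxiliary space, take a Brownian motion started at zero and stopped on leaving $(z_1,z_0)$, with local times $\Lambda^z$. Let $X$ be its time change by the right-continuous inverse of $\sum_{n\geq2}m_n\Lambda^{z_n}$. This is the usual construction of a diffusion from its speed measure; see \cite[Chapter 5]{IM}.

The process $X$ is a bounded c\`adl\`ag martingale in $\Sigma$, starts at zero, and is absorbed at $z_0$ or $z_1$ in finite time. It jumps only from a state $z_n$, $n\geq2$, to one of its neighbors. Brownian excursions that reach distance $d$ on a given side occur at rate $1/(2d)$ in local time. Hence the jumps from $z_n$ to $z_{n-2}$ and to $z_{n+2}$ have rates $a_n$ and $b_n$.

The process spends no time at zero, and it spends time $m_j\Lambda^{z_j}_\infty$ at $z_j$. By Tanaka's formula, the conditional expectation of a future increment of $\Lambda^{z_j}$ is at most $2$. So \eqref{rates} gives, for every stopping time $S$ and every $k\geq2$,
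\begin{equation}\label{fast}
(a_k+b_k)\,\E\Big[\int_S^\infty1_{\{X_t\in J_k\}}dt\,\Big|\,\text{the past at }S\Big]\leq2\sum_{j>k}2^{-j}\leq\frac12.
\end{equation}

Let $\Pi_n^+$ count the jumps of $X$ from $z_n$ to $z_{n-2}$, together with those jumps of an independent Poisson process of rate $a_n$ that occur while $X_{t-}\neq z_n$. Define $\Pi_n^-$ in the same way from $z_{n+2}$ and $b_n$. These counting processes have no common jumps, and their compensators are $a_nt$ and $b_nt$. By Watanabe's theorem \cite[Chapter II]{Bre}, the family $\Pi=(\Pi_n^\pm)$ consists of independent Poisson processes in the filtration of $(X,\Pi)$. We call $\Pi_n^\pm$ the clocks of $z_n$. The process $X$ jumps at time $t$ exactly when a clock of the state $X_{t-}$ rings, and that clock determines the direction.
\medskip

\noindent\textbf{Step 3: Two solutions with the same clocks.} Let $X'$ have the same conditional law given $\Pi$ as $X$, and be conditionally independent of $X$. Let $\HH$ be generated by $(X,X',\Pi)$. The conditional law of $X'|_{[0,t]}$ given $(X,\Pi)$ depends only on $\Pi|_{[0,t]}$. Hence the filtration of $(X,\Pi)$ is immersed in $\HH$, and by symmetry so is that of $(X',\Pi)$. All the properties in Step 2 therefore hold in $\HH$ for both processes.

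If $X_{t-}=X'_{t-}$, then $X_t=X'_t$. Otherwise at most one of the two jumps at time $t$, and it jumps to a neighboring state. Consequently, $X-X'$ cannot change sign without vanishing.

Let $K$ and $K'$ be the increasing processes in the Doob--Meyer decompositions of $|X|$ and $|X'|$, and put
\[
c_k=\E\Big[\int_0^\infty1_{\{X'_{t-}=z_k\}}dK_t+\int_0^\infty1_{\{X_{t-}=z_k\}}dK'_t\Big].
\]
Then $\sum_kc_k\leq\E|X_\infty|+\E|X'_\infty|<\infty$, so $c_k\to0$. We will show that
\begin{equation}\label{key}
\E|X_t-X'_t|\leq2r_{n+2}+8(c_n+c_{n+1}),\qquad t\geq0,\ n\geq2.
\end{equation}

\noindent\textbf{Step 4: Proof of \eqref{key}.} The set $\Gamma=\{(x,x'):x\neq x',\ |x|\vee|x'|\geq r_{n+1}\}$ is both open and closed in $\Sigma^2$. Put $\sigma_0=0$ and
\[
\rho_i=\inf\{t\geq\sigma_{i-1}:(X_t,X'_t)\in\Gamma\},\qquad\sigma_i=\inf\{t\geq\rho_i:X_t=X'_t\}.
\]
As the paths are c\`adl\`ag, $\rho_i\to\infty$. Outside the intervals $[\rho_i,\sigma_i)$ we have $|X-X'|\leq2r_{n+2}$. On $[\rho_i,\sigma_i]$ the martingale $X-X'$ keeps its sign. Optional stopping therefore gives
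\begin{equation}\label{episodes}
\E|X_t-X'_t|\leq2r_{n+2}+\sum_i\E\big[|X_{\rho_i}-X'_{\rho_i}|1_{\{\rho_i<\infty\}}\big].
\end{equation}

If $\rho=\rho_i$ is finite, the left limit of $(X,X')$ at $\rho$ lies outside $\Gamma$. By Step 3 it is not on the diagonal, so both of its coordinates are in $J_{n+1}$. A jump lowers the index of a state by at most two. Thus at time $\rho$ one process is at $z_k$ and the other is in $J_k$, for some $k\in\{n,n+1\}$.

Fix $k$, and work on the event $\{X'_\rho=z_k,\ X_\rho\in J_k\}\in\cH_\rho$; the other case is symmetric. Let $\theta$ be the first time after $\rho$ at which $X$ leaves $J_k$ or a clock of $z_k$ rings. Then $\theta\leq\sigma_i$, and $X'_{t-}=z_k$ on $(\rho,\theta]$. Given $\cH_\rho$, the expected number of rings of these clocks in $(\rho,\theta]$ is $(a_k+b_k)\E[\theta-\rho|\cH_\rho]$, which is at most $1/2$ by \eqref{fast}. So $|X_\theta|\geq r_k$ with conditional probability at least $1/2$. Since $|X_\rho|\leq r_k/4$, we obtain
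\[
\E[K_\theta-K_\rho|\cH_\rho]=\E\big[|X_\theta|\,\big|\,\cH_\rho\big]-|X_\rho|\geq\frac{r_k}4\geq\frac18|X_\rho-X'_\rho|.
\]
The intervals $(\rho,\theta]$ for different $i$ are disjoint. Summing over $i$, over $k$ and over the two cases, we see that the sum in \eqref{episodes} is at most $8(c_n+c_{n+1})$. This proves \eqref{key}.
\medskip

\noindent\textbf{Step 5: Conclusion.} Letting $n\to\infty$ in \eqref{key} gives $X=X'$. Hence $X$ is a measurable function of $\Pi$. The filtration of $\Pi$ is immersed in that of $(X,\Pi)$, so $X$ is adapted to it and is a martingale in it. Finally, $\Pi$ has the law of the family $N((0,t]\times U_n^\pm)$, whose filtration is immersed in $\F$. The same function of this family is the required $\F$-martingale.
\end{proof}

\section{Decomposition of $\G$-optional processes}\label{sec:decomp}

We now turn to the enlarged filtration. The goal of this section is Theorem~\ref{decomp}.

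Let $\F$ be a jump-diffusion filtration. Let $\zeta_1\leq\dotsb\leq\zeta_n$ be default times in $[0,\infty]$, distinct when finite, with marks $\ell_1,\dotsc,\ell_n$ in a standard Borel space $E$. We write $\pmb\zeta_k=(\zeta_1,\dotsc,\zeta_k)$ and $\pmb\ell_k=(\ell_1,\dotsc,\ell_k)$, and we set $\zeta_{n+1}=\infty$. Let $\G$ be the filtration, with the usual augmentation, generated by $\F$ and by the observation of $(\zeta_k,\ell_k)$ at time $\zeta_k$, $k=1,\dotsc,n$. As in \cite{BZ}, an \emph{indexed $\F$-optional process} is an $\cO_\F\otimes\cB$-measurable function of $(t,\omega)$ and of a parameter.
\medskip

\noindent\textbf{Standing Assumption:} There are a bounded, adapted, right-continuous, nondecreasing process $A$ with $A_{0-}=0$, an at most countable family of last passage times $L_j$ of $\F$, and Borel probability kernels $\eta_k$ from $\R_+^k$ to $E^k$, with the following property. Let
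\[
\lambda(d\theta)=dA_\theta+\sum_j2^{-j}\delta_{L_j}(d\theta).
\]
For each $k$, the conditional law of $(\pmb\zeta_k,\pmb\ell_k)$ given $\cF_\infty$ is, on $\R_+^k\times E^k$, absolutely continuous with respect to $\lambda(d\theta_1)\dotsm\lambda(d\theta_k)\,\eta_k(\pmb\theta_k;d\pmb e_k)$.
\medskip

The density hypothesis of \cite{BZ} is the case in which $A_t=1-e^{-t}$ and there are no $L_j$. (The integrability condition imposed there makes the density martingale converge in $L^1$.) The assumption also holds for a single unmarked default if $\F$ is immersed in $\G$, with $A_t=\PP(\zeta_1\leq t|\cF_t)$, and for defaults selected among countably many last passage times or stopping times.

\begin{theorem}\label{decomp}
There is an $\F$-progressive process $\beta$ with values in $\{-1,0,1\}$, depending only on $A$ and $(L_j)$, such that the $\G$-optional processes are, up to indistinguishability, exactly the processes
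\begin{equation}\label{split}
Z_t=Z^0_t1_{\{t<\zeta_1\}}+\sum_{k=1}^nZ^k_t(\pmb\zeta_k,\pmb\ell_k,\beta_{\zeta_k})1_{\{\zeta_k\leq t<\zeta_{k+1}\}},
\end{equation}
where $Z^0$ is $\F$-optional and $Z^1,\dotsc,Z^n$ are indexed $\F$-optional processes. If $A=0$, two values of $\beta$ suffice. If there are no $L_j$, then $\beta=0$.
\end{theorem}

The process $\beta$ is provided by the next lemma. Let $\mu(d\theta,d\omega)=\lambda(\omega,d\theta)\PP(d\omega)$ on $\R_+\times\Omega$.

\begin{lemma}\label{label}
There is a progressive process $\beta$, with values as described in Theorem~\ref{decomp}, such that $\cR_\F=\cO_\F\vee\sigma(\beta)$ up to $\mu$-null sets.
\end{lemma}
\begin{proof}
Write $\mu=\mu_0+\mu_1$, where $\mu_0$ comes from $A$ and $\mu_1$ from the $L_j$. We have $dA=\int_0^\infty\delta_{S_u}du$ on $\R_+$, with the stopping times $S_u=\inf\{t:A_t>u\}$. So a bounded progressive process equals its optional projection $\mu_0$-a.e.

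By the Lebesgue decomposition on $\cR_\F$, there is a progressive set $H$ that carries $\mu_0$ and on which $\mu_1\ll\mu_0$. Put $\beta=0$ on $H$. Outside $H$ we have $\mu=\mu_1$, and there we use the process $\beta$ of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
The variable $\beta_{\zeta_k}$ is $\mathcal G_{\zeta_k}$-measurable, so every process \eqref{split} is $\G$-optional. For the converse, a monotone class argument reduces us to $Z=1_{[S,\infty)}$, where $S$ is a $\G$-stopping time. Fix $k$, and write $\pmb x=(\pmb\zeta_k,\pmb\ell_k)$, with generic value $x$.
\medskip

\noindent\textbf{Step 1: Before $\zeta_{k+1}$.} For rational $q>0$, the event $\{S<q\}$ agrees on $\{q<\zeta_{k+1}\}$ with an event of $\cF_q\vee\sigma(\pmb x)$. Write the latter as $\{(\omega,\pmb x)\in B_q\}$ with $B_q\in\cF_q\otimes\cB$, and put
\[
\bar S(\omega,x)=\inf\{q:(\omega,x)\in B_q\}.
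\]
Then $\{\bar S<t\}\in\cF_t\otimes\cB$ for all $t$, and a.s.
\[
Z_t=1_{\{\bar S(\omega,\pmb x)\leq t\}}\quad\text{for all }t<\zeta_{k+1}.
\]
For $k=0$ this gives $Z^0$. From now on $k\geq1$.

For rational $s\geq0$, let $\lambda^s$ be the normalization to mass one of $\delta_0+1_{[0,s]}dA+\sum_j2^{-j}\delta_{L_j^s}$. This random measure is $\cF_s$-measurable, and $\lambda\ll\lambda^s$ on $[0,s]$.
\medskip

\noindent\textbf{Step 2: After $\zeta_k$.} The argument in this step is the classical one for initial enlargements \cite{Jac}. Let
\[
\bar\PP(d\omega,dx)=\PP(d\omega)\lambda^s(d\theta_1)\dotsm\lambda^s(d\theta_k)\eta_k(\pmb\theta_k;d\pmb e_k),
\]
and consider the usual augmentation of $(\cF_t\otimes\cB)_t$ under $\bar\PP$. Since $\lambda^s$ is $\cF_s$-measurable, the optional projection of a bounded product $g(t)V(\omega)h(x)$ is $g(t)\E[V|\cF_t]h(x)$ for $t\geq s$. By a monotone class argument, every bounded optional process is indistinguishable on $[s,\infty)$ from an indexed $\F$-optional process.

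Apply this to $1_{[\bar S,\infty)}$. The law of $(\omega,\pmb x)$ on $\{\zeta_k\leq s\}$ is absolutely continuous with respect to $\bar\PP$. We obtain an indexed $\F$-optional process $Z^{k,s}$ such that, a.s., $Z_t=Z^{k,s}_t(\pmb x)$ whenever $\zeta_k\leq s\leq t<\zeta_{k+1}$.
\medskip

\noindent\textbf{Step 3: At $\zeta_k$.} Write $x=(\theta,y)$, where $\theta=\theta_k$ and $y=(\pmb\theta_{k-1},\pmb e_k)$. Let $\cR_m$ be the $\sigma$-algebra of sets in $\R_+\times\Omega$ whose trace on $[i2^{-m},(i+1)2^{-m})\times\Omega$ belongs to $\cB\otimes\cF_{(i+1)2^{-m}}$ for every $i$. These $\sigma$-algebras decrease to $\cR_\F$. The function
\[
v(\theta,\omega,y)=1_{\{\bar S(\omega,\theta,y)\leq\theta\}}=\lim_{m\to\infty}1_{\{\bar S(\omega,\theta,y)<2^{-m}(\lfloor2^m\theta\rfloor+1)\}}
\]
is measurable with respect to $\bigcap_m(\cR_m\otimes\cB)$.

Fix a rational $s$. On $\{\zeta_{k-1}\leq s<\zeta_k<\infty\}$, the law of $(\zeta_k,\omega,(\pmb\zeta_{k-1},\pmb\ell_k))$ is absolutely continuous with respect to $1_{\{\theta>s\}}\mu\otimes\kappa$, where
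\[
\kappa(\theta,\omega;dy)=\lambda^s(d\theta_1)\dotsm\lambda^s(d\theta_{k-1})\,\eta_k(\pmb\theta_{k-1},\theta;d\pmb e_k).
\]
(For $k=1$ we omit $s$ and the conditions that involve it.) This kernel is optional on $\{\theta>s\}$. Under that measure, the conditional expectation of a bounded product $u(\theta,\omega)h(y)$ given $\cR_m\otimes\cB$ is therefore $\E_\mu[u|\cR_m]\,h$, which converges to $\E_\mu[u|\cR_\F]\,h$. Such products span a dense subspace of $L^2$. Hence $\bigcap_m(\cR_m\otimes\cB)=\cR_\F\otimes\cB$ up to null sets.

By Lemma~\ref{label}, $v$ is then a.e.\ of the form $\tilde Z^{k,s}_\theta(y,\beta_\theta)$, with $\tilde Z^{k,s}$ an indexed $\F$-optional process. So $Z_{\zeta_k}=\tilde Z^{k,s}_{\zeta_k}((\pmb\zeta_{k-1},\pmb\ell_k),\beta_{\zeta_k})$ a.s.\ on the event above.
\medskip

\noindent\textbf{Step 4: Assembling the pieces.} Enumerate the nonnegative rationals. For $t>\theta_k$, let $Z^k_t(x,b)=Z^{k,s}_t(x)$, where $s$ is the first rational in $[\theta_k,t]$. For $t=\theta_k$, let $Z^k_t(x,b)=\tilde Z^{k,s}_t(y,b)$, where $s$ is the first rational in $[\theta_{k-1},\theta_k)$ if $k\geq2$. Set $Z^k=0$ wherever it has not been defined. This is an indexed $\F$-optional process, and \eqref{split} holds.
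\end{proof}

Applied to the indicator of $[\tau,\infty)$, the theorem describes all exercise rules. Between the $k$-th default and the next one, a $\G$-stopping time $\tau$ that has not yet occurred is the first entrance time of an $\F$-optional set indexed by $(\pmb\zeta_k,\pmb\ell_k,\beta_{\zeta_k})$. The proof shows that the new mark is used only for the decision at the default time itself.

\begin{remark}
Three values can be necessary. Take $X$ and $L$ from Theorem~\ref{sharp}(ii). By \eqref{fair}, $L$ avoids stopping times, so the dual optional projection $\hat A$ of $1_{[L,\infty)}$ is continuous. Let a fair coin decide whether $\zeta_1$ equals $L$ or $\inf\{t:\hat A_t>e\}$, where $e$ is exponential, and the coin, $e$ and $\cF_\infty$ are independent. The Standing Assumption holds with $A=1-e^{-\hat A}$.

There are three possibilities at $\zeta_1$: a positive excursion of $X$ starts, a negative one starts, or neither does. They correspond to disjoint progressive sets, and the second choice of $\zeta_1$ falls a.s.\ in the third set. By \eqref{fair}, the three resulting measures on $\cO_\F$ are all equivalent to $d\hat A\,d\PP$. Hence each possibility has positive conditional probability given $\cF_{\zeta_1}$ on $\{\zeta_1<\infty\}$.
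\end{remark}

\begin{remark}\label{general}
Some assumption on the defaults is needed, as a classical example shows. In a Brownian filtration, let $u_m$ be a uniform variable on $[0,1)$ built from the increment over $(1+2^{-m-1},1+2^{-m}]$. Let $\zeta_1\in(0,1)$ be a one-to-one Borel function of the sequence $(u_m-u_{m+1}\bmod1)_{m\geq0}$. Then $u_0$ is $\mathcal G_1$-measurable and independent of $\cF_1\vee\sigma(\zeta_1)$. So $u_01_{\{t\geq1\}}$ does not satisfy \eqref{split}, whatever the progressive process $\beta$.
\end{remark}

\section{Applications}\label{sec:app}

We give two consequences. The first concerns the value of a game, and the second concerns potential theory.

\subsection{Controller-stopper games}
Consider one unmarked default. Let $\mathcal T$ be the set of finite $\G$-stopping times. Let $\mathcal T^\circ$ consist of those $\tau\in\mathcal T$ for which $1_{[\tau,\infty)}$ has the form \eqref{osf}.

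\begin{proposition}
Let $\F$ be a L\'evy filtration that is not of the type in Theorem~\ref{sharp}(i). There are a last passage default time and uniformly bounded, continuous, $\G$-adapted payoffs $R^c$, indexed by a control $c\geq1$, such that the game with payoff $\E[R^c_\tau]$ has a saddle point when $\tau$ ranges over $\mathcal T$, whereas
\[
\sup_{\tau\in\mathcal T^\circ}\inf_{c\geq1}\E[R^c_\tau]=0<\inf_{c\geq1}\sup_{\tau\in\mathcal T^\circ}\E[R^c_\tau].
\]
\end{proposition}
\begin{proof}
Take $X$ and $\zeta_1=L$ from Theorem~\ref{sharp}(ii). Put $R^c_t=X_\infty\min\{c(t-L)^+,1\}$ and $v=\E[X_\infty^+]>0$. We always have $\E[R^c_\tau]\leq v$. Equality holds for every $c$ at the $\G$-stopping time $L+1_{\{X_\infty>0\}}$, which gives a saddle point.

If $\tau\in\mathcal T^\circ$, then $\{\tau>L\}\in\cF_L$, and \eqref{fair} gives
\[
\lim_{c\to\infty}\E[R^c_\tau]=\E[X_\infty1_{\{\tau>L\}}]=0.
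\]
Since $\tau=0$ yields zero, the left-hand side of the claim is zero. On the other hand, $\tau_\epsilon=L+\epsilon+1_{\{X_{L+\epsilon}>0\}}$ belongs to $\mathcal T^\circ$, because $(t,\omega,\theta)\mapsto X_{(\theta+\epsilon)\wedge t}(\omega)$ is an indexed $\F$-optional process. For fixed $c$ we have $\E[R^c_{\tau_\epsilon}]\to v$ as $\epsilon\to0$, so the right-hand side is $v$.
\end{proof}

Thus the mark $\beta$ cannot be dropped from the stopper's strategies, even for continuous payoffs. By Theorem~\ref{decomp}, nothing further has to be added.

\subsection{Triple points of harmonic measure}
Let $X$ be a L\'evy process in $\R^d$, and let $D_1,D_2,D_3$ be disjoint open sets. Let $T_i$ be the exit time from $D_i$, and let
\[
\mathfrak h_i(x,B)=\PP_x\big(T_i<\infty,\ X_{T_i-}=X_{T_i}\in B\big),\qquad x\in D_i.
\]
This is the part of the harmonic measure that comes from exits without a jump. Exits by a jump have to be excluded, since they can lead to the same set from any number of domains.

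\begin{theorem}
There is a partition of $\R^d$ into Borel sets $B_1,B_2,B_3$ such that $\mathfrak h_i(x,B_i)=0$ for Lebesgue almost every $x\in D_i$, $i=1,2,3$.
\end{theorem}
\begin{proof}
Let $Y$ be the dual L\'evy process, whose increments have the law of those of $-X$, started from a law with a positive density. In its filtration, consider the closed optional sets and the disjoint progressive sets
\[
M_i=\{0\}\cup\{t>0:Y_t\notin D_i\text{ or }Y_{t-}\notin D_i\},\qquad H_i=\{t:Y_{t+1/m}\in D_i\text{ for all large }m\}.
\]
Apply Proposition~\ref{triple} to the last passage times $\sup(M_i\cap[0,q])$, with $q$ rational and $i=1,2,3$.

By the strong Markov property, the optional projection of a Borel functional of $(t,Y)$ is obtained by integrating out the increments after $t$. So $1_{O_i}$ is indistinguishable from $\Phi_i(t,Y_{\cdot\wedge t})$, where the $\Phi_i$ are nonnegative Borel functions with sum one. A point $g\in M_i$ that is isolated from the right in $M_i$ is one of the above last passage times, and it lies in $H_i$. Hence, a.s., $\Phi_i(g,Y_{\cdot\wedge g})=0$ at all such points. This remains true if $Y$ is started from Lebesgue measure.

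For a path $w$, let $\mathfrak r_qw$ be the path $t\mapsto w((q-t)-)$ on $[0,q]$, with $w(0-)=w(0)$, extended as a constant after $q$. When both processes start from Lebesgue measure, $\mathfrak r_qX$ and $Y_{\cdot\wedge q}$ have the same law \cite[Section II.1]{Ber}. By quasi-left-continuity, $T_i$ is a.s.\ the first time at which $X_t$ or $X_{t-}$ is outside $D_i$.

On the event $\{X_0\in D_i,\ T_i<q,\ X_{T_i-}=X_{T_i}\}$, the time $q-T_i$ is a point of the above kind for the reversed path. Up to that time the reversed path is $\mathfrak r_{q-T_i}(X_{T_i+\cdot})$. So on this event
\[
\Phi_i\big(q-T_i,\mathfrak r_{q-T_i}(X_{T_i+\cdot})\big)=0\quad\text{a.e.}
\]
Integrate against $e^{-q}dq$ and apply the strong Markov property at $T_i$. With $\phi_i(y)=\int_0^\infty e^{-r}\E_y[\Phi_i(r,\mathfrak r_rX)]dr$, we get
\[
\int_{D_i}\E_x\big[e^{-T_i}\phi_i(X_{T_i})1_{\{T_i<\infty,\ X_{T_i-}=X_{T_i}\}}\big]dx=0.
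\]
Since $\phi_1+\phi_2+\phi_3=1$, there is a Borel partition with $B_i\subset\{\phi_i>0\}$, and it has the required property.
\end{proof}

\end{document}
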